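\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\D}{\slashed{D}}
\newcommand{\Penr}{\slashed{P}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\renewcommand{\geq}{\geqslant}
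\renewcommand{\leq}{\leqslant}

\title{Dirac bubbles and Killing spinors above the ground level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of ground states of the critical Dirac equation on
$\sph^n$, $n\geq3$, to explicit ranges of energies. A non-zero solution is a
conformal image of a Killing spinor if its energy is at most $6/5$ times the ground
level, or less than $2-C(\log n)/n$ times that level, where $C$ is an absolute
constant. Thus the two-bubble threshold is reached in the limit of large dimension.
The proof uses twistor spinors to characterize bubbles by an eigenvalue count, and
then compares the Dirac operator with a scalar operator to which a nodal domain
argument applies.
\end{abstract}

\maketitle

{\footnotesize
\emph{Keywords}: critical Dirac equations, energy gap, Dirac bubbles, Killing
spinors, twistor spinors

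\medskip

\emph{2020 MSC}: 53C27, 58J50, 35B33.
}

\section{Introduction}

\subsection{Main results}
This paper concerns the equation
\begin{equation}\label{eq:nld}
\D\psi=|\psi|^{2^\sharp-2}\psi\quad\text{on }(\sph^n,g_0),\qquad
2^\sharp=\frac{2n}{n-1},
\end{equation}
where $g_0$ is the round metric. Its weak solutions are the critical points in
$H^{1/2}(\sph^n,\Sigma\sph^n)$ of the energy
\[
\cL(\psi)=\frac12\int_{\sph^n}\langle\D\psi,\psi\rangle\dd\mathrm{vol}
-\frac1{2^\sharp}\int_{\sph^n}|\psi|^{2^\sharp}\dd\mathrm{vol}.
\]
Every non-zero solution satisfies
\[
\cL(\psi)\geq\cL_0:=\frac1{2n}\Big(\frac n2\Big)^n\omega_n,
\]
where $\omega_n$ is the volume of $\sph^n$; see \cite{Isobe11}.

\begin{defi}
A solution of \eqref{eq:nld} is a \emph{bubble} if it is the image of a
$(-\frac12)$-Killing spinor of length $(n/2)^{(n-1)/2}$ under an orientation
preserving conformal diffeomorphism, acting as in Section~\ref{sec:conf}.
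\end{defi}

Bubbles have energy $\cL_0$. Borrelli, Malchiodi and Wu \cite{BMW} proved that they
are the only solutions with this energy, following related work of Ammann
\cite{Ammann}. Recently Xu \cite{Xu} showed that in each dimension the classification
persists below $(1+\kappa_n)\cL_0$, for some $\kappa_n>0$. For $n=2$ he determined all
the critical levels, the first excited one being $3\cL_0$. For $n\geq3$ the gap comes
from compactness and from the nondegeneracy of bubbles \cite{Isobe13}. His lower bound
for it involves a local uniqueness radius and the stability constant of Wang and Zhang
\cite{WZ}, which is not explicit. Whether every non-zero solution with energy below
$2\cL_0$ is a bubble is stated in \cite{Xu} as an open problem.

We give a numerical gap in all dimensions, and we answer this question up to an error
that vanishes as $n\to\infty$.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $n\geq3$ and let
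$\psi\in H^{1/2}(\sph^n,\Sigma\sph^n)$ be a non-zero solution of \eqref{eq:nld}.
Assume one of the conditions
\[
\text{\rm(i)}\quad \cL(\psi)\leq\frac65\,\cL_0,\qquad\qquad
\text{\rm(ii)}\quad \cL(\psi)<\Big(2-C_0\frac{\log n}{n}\Big)\cL_0 .
\]
Then $\psi$ is a bubble.
\end{thm}

\begin{remark}
The theorem falls short of the threshold $2\cL_0$, which remains open for each fixed
$n\geq3$. Our value of $C_0$ is large, so (ii) is an asymptotic statement. Part (i)
uses the sharp Aubin inequality from the preprint \cite{WYY} of Wei, Yan and Ye. Part
(ii) and Theorems~\ref{thm:L2} and~\ref{thm:spectral} do not depend on it.
\end{remark}

Put $N=2^{[n/2]}$. Stereographic projection and the Euclidean description of bubbles
in \cite{BMW} give the following reformulation.

\begin{corollary}
Let $n\geq3$ and let $\psi\in\mathring H^{1/2}(\R^n,\C^N)$ be a non-zero solution of
$\D\psi=|\psi|^{2^\sharp-2}\psi$ whose energy satisfies {\rm(i)} or {\rm(ii)}. Then
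$\psi(x)=\lambda^{-(n-1)/2}\Psi((x-x_0)/\lambda)$ for some $\lambda>0$ and
$x_0\in\R^n$, where
\[
\Psi(x)=\Big(\frac2{1+|x|^2}\Big)^{n/2}(\Phi_0-x\cdot\Phi_0),\qquad
\Phi_0\in\C^N,\quad|\Phi_0|^2=\frac12\Big(\frac n2\Big)^{n-1}.
\]
\end{corollary}

If the energy is replaced by $\|\D\psi\|_{L^2}^2$, which equals $(n/2)^{n+1}\omega_n$
on the Killing solutions, we obtain the full factor $2$ in every dimension.

\begin{thm}\label{thm:L2}
Let $n\geq3$. A non-zero solution of \eqref{eq:nld} with
\[
\int_{\sph^n}|\D\psi|^2\dd\mathrm{vol}<2\Big(\frac n2\Big)^{n+1}\omega_n
\]
is a bubble.
\end{thm}

Both theorems rest on a characterization of bubbles that makes no assumption on the
size of the solution. Consider the compact self-adjoint operator
\[
K=|\psi|^{\frac1{n-1}}\,\D^{-1}\,|\psi|^{\frac1{n-1}}
\quad\text{on }L^2(\sph^n,\Sigma\sph^n).
\]
Eigenvalues are always counted with complex multiplicity.

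\begin{thm}\label{thm:spectral}
Let $n\geq3$. A non-zero solution $\psi$ of \eqref{eq:nld} is a bubble if and only if
$K$ has at most $2N$ eigenvalues of modulus at least $1$.
\end{thm}

When $\psi$ has no zeros, this says that $\psi$ is a bubble exactly when $1$ is among
the $2N$ lowest eigenvalues of $\D^2$ in the metric $|\psi|^{4/(n-1)}g_0$. Our proofs
need no information on the nodal set.

\subsection{Some motivations}
Solutions of \eqref{eq:nld} are the blow-up profiles of Palais--Smale sequences for
critical Dirac equations on closed spin manifolds \cite{Isobe11}. At most one profile
can appear below $2\cL_0$, and Theorem~\ref{thm:main} identifies it in the stated
ranges. For instance, the existence theorem \cite[Theorem~1.2]{Xu} for
$\D\psi=H|\psi|^{2^\sharp-2}\psi$ requires a pinching of $H$ in terms of the largest
admissible $\kappa_n\in(0,1]$. We now know that $\kappa_n\geq1/5$ and that
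$\kappa_n\to1$.

For the Yamabe equation the factor $2$ is classical. Positive solutions are bubbles,
and each nodal domain of any other solution carries at least the energy of a bubble;
see \cite{Weth}, and \cite{AH} for the corresponding eigenvalue problem. A spinor has
no such decomposition. Theorem~\ref{thm:spectral} will provide a sign-changing scalar
function to use instead.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:spectral} is proved in
Section~\ref{sec:spectral}, and Theorem~\ref{thm:L2} in Section~\ref{sec:scalar}. In
Section~\ref{sec:class} we prove Theorem~\ref{thm:main}, using for part (ii) a
concentration estimate whose proof occupies Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

From now on $n\geq3$. Unless another measure is indicated, integrals and norms refer
to the normalized volume measure $\sigma$ of $\sph^n\subset\R^{n+1}$. We write
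$\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, and we set
\[
\Delta=\diver\nabla,\qquad 2^*=\frac{2n}{n-2},\qquad c_n=\frac4{n(n-2)}.
\]

\subsection{The Dirac operator and special spinors}
The following facts can be found in \cite{BFGK,Ginoux}. Clifford multiplication is
skew-adjoint and satisfies $X\cdot X\cdot{}=-|X|^2$. On $\sph^n$ one has
$\D^2=\nabla^*\nabla+\frac{n(n-1)}4$. The Penrose operator
$\Penr_X\zeta=\nabla_X\zeta+\frac1nX\cdot\D\zeta$ satisfies
$|\nabla\zeta|^2=|\Penr\zeta|^2+\frac1n|\D\zeta|^2$. The elements of its kernel are
the \emph{twistor spinors}. On a connected open set they form a space of dimension at
most $2N$.

Let $\cK_\pm$ be the space of solutions of $\nabla_X\xi=\mp\frac12X\cdot\xi$. Each of
these spaces has dimension $N$ and trivializes $\Sigma\sph^n$ isometrically. They are
the eigenspaces of $\D$ for $\pm n/2$, and all other eigenvalues have larger modulus.
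The twistor spinors on $\sph^n$ are the sums $\eta=\xi_++\xi_-$ with
$\xi_\pm\in\cK_\pm$. For such a sum put $\ell=2\langle\xi_+,\xi_-\rangle$. The Killing
equations give $X(\ell)=2\langle\xi_+,X\cdot\xi_-\rangle$ and
$\nabla^2\ell=-\ell g_0$. Hence $\ell$ is the restriction of a linear function, and
\begin{equation}\label{eq:twistor}
|\eta|^2=\mathrm{const}+\ell,\qquad
\frac4{n^2}|\D\eta|^2=|\eta|^2-2\ell,\qquad
\langle X\cdot\eta,\D\eta\rangle=\frac n2X(\ell).
\end{equation}
In particular, a non-zero twistor spinor on $\sph^n$ vanishes at one point at most. By
the dimension bound, every twistor spinor on a connected open set extends to $\sph^n$.

\subsection{Conformal symmetry}\label{sec:conf}
Given a non-zero solution $\psi$, we use throughout the notation
\[
\varphi=\Big(\frac2n\Big)^{\frac{n-1}2}\psi,\qquad \rho=|\varphi|,\qquad
V=\rho^{\frac2{n-1}},\qquad u=V^{\frac{n-2}2},\qquad \cE=\int V^n .
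\]
Then
\[
\D\varphi=\frac n2V\varphi,\qquad \cE=\frac{\cL(\psi)}{\cL_0}\geq1,\qquad
K=\frac n2V^{1/2}\D^{-1}V^{1/2}.
\]

Let $f$ be an orientation preserving conformal diffeomorphism, with
$f^*g_0=J_f^2g_0$. With the usual identification of spinor bundles,
$J_f^{(n-1)/2}f^*\psi$ is a solution with the same energy, and its potential is
$V_f=J_f\,V\circ f$. The operator $K$ changes by a unitary equivalence, and
$\eta\mapsto J_f^{-1/2}f^*\eta$ preserves twistor spinors. The functions $1/J_f$ are
exactly the functions $\sqrt{1+|z|^2}+z\cdot x$ with $z\in\R^{n+1}$.

\begin{lemma}\label{lem:balance}
For every $\tau\geq0$ there is $f$ such that $\int x\,V_f^{n+\tau}=0$.
\end{lemma}

\begin{proof}
For $\tau=0$ this is Hersch's lemma \cite{Hersch}. For $\tau>0$, a change of variables
gives
\[
\int V_f^{n+\tau}=\int V^{n+\tau}\big(\sqrt{1+|z|^2}+z\cdot x\big)^\tau,
\]
where $z$ is the parameter of $f^{-1}$. The right-hand side tends to infinity with
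$|z|$, so it has a minimum. After replacing $V$ by the minimizing $V_f$, the minimum
is at $z=0$, and we differentiate there.
\end{proof}

\subsection{Sobolev inequalities}
Let $\Lambda$ be the Dirichlet-to-Neumann operator of the unit ball, which multiplies
spherical harmonics of degree $k$ by $k$. We use the sharp inequalities
\cite{Beckner}
\begin{align}
\|F\|_{2^*}^2&\leq c_n\|\nabla F\|_2^2+\|F\|_2^2,\label{eq:sobolev}\\
\|F\|_q^2&\leq(q-2)\int F\Lambda F+\|F\|_2^2,\qquad 2<q\leq\frac{2n}{n-1},
\label{eq:beckner}
\end{align}
valid for $F\in H^1(\sph^n)$. For Theorem~\ref{thm:main}(i) we also need
\cite[Theorem~1.1]{WYY}: if $F\in H^1(\sph^n)$ and $\int x|F|^{2^*}=0$, then
\begin{equation}\label{eq:aubin}
\|F\|_{2^*}^2\leq2^{-2/n}c_n\|\nabla F\|_2^2+\|F\|_2^2 .
\end{equation}

\subsection{The length of a solution}
Weak solutions are of class $C^{1,\alpha}$ and smooth away from their zeros
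\cite{Isobe11,BF}. The derivative of $V\varphi$ is then H\"older continuous, so
$\varphi\in C^2$ by Schauder theory. Thus $\rho$ is Lipschitz and $\rho^2\in C^2$.
Define
\[
\Theta=\rho^{\frac n{n-1}}\,\Penr\big(\rho^{-\frac n{n-1}}\varphi\big)
\quad\text{on }\{\rho>0\},\qquad \Theta=0\quad\text{on }\{\rho=0\}.
\]
The next two lemmas are a form of Hijazi's argument \cite{Hijazi}. The regularization
in the second one follows Frank and Loss \cite{FL}.

\begin{lemma}
Almost everywhere on $\sph^n$,
\begin{equation}\label{eq:bochner}
\frac12\Delta\rho^2=|\Theta|^2+\frac n{n-1}|\nabla\rho|^2
+\frac{n(n-1)}4(1-V^2)\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\langle\D^2\varphi,\varphi\rangle=\frac{n^2}4V^2\rho^2$, the Lichnerowicz
formula gives
\[
\frac12\Delta\rho^2=|\nabla\varphi|^2+\frac{n(n-1)}4\rho^2-\frac{n^2}4V^2\rho^2 .
\]
For a function $h$, the difference $\Penr(h\varphi)-h\Penr\varphi$ is the orthogonal
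projection of $\dd h\otimes\varphi$ onto the kernel of Clifford multiplication. Also
$\langle\Penr_X\varphi,\varphi\rangle=\rho X(\rho)$. Therefore
\[
|\Penr(h\varphi)|^2=h^2|\Penr\varphi|^2+2h\rho\,\nabla h\cdot\nabla\rho
+\frac{n-1}n\rho^2|\nabla h|^2 .
\]
With $h=\rho^{-n/(n-1)}$ we obtain
\[
|\Theta|^2=|\nabla\varphi|^2-\frac n4V^2\rho^2-\frac n{n-1}|\nabla\rho|^2
\]
on $\{\rho>0\}$. This also holds almost everywhere on $\{\rho=0\}$, where
$\nabla\varphi$ and $\nabla\rho$ vanish almost everywhere.
\end{proof}

\begin{lemma}
For $\beta\geq1$ we have $u^\beta\in H^1(\sph^n)$ and
\begin{equation}\label{eq:moser}
c_n\int|\nabla u^\beta|^2\leq\frac{\beta^2}{2\beta-1}\int(V^2-1)u^{2\beta}.
\end{equation}
Moreover, every Lipschitz function $h$ satisfies
\begin{equation}\label{eq:weighted}
\Big(\int V^n|h|^{2^*}\Big)^{1-\frac2n}\leq\int V^nh^2+c_n\int V^{n-2}|\nabla h|^2 .
\end{equation}
\end{lemma}

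\begin{proof}
Let $\rho_\eps=(\rho^2+\eps)^{1/2}$ and $u_\eps=\rho_\eps^{(n-2)/(n-1)}\in C^2$. Since
$|\nabla\rho_\eps|\leq|\nabla\rho|$, identity \eqref{eq:bochner} gives
\[
-c_n\Delta u_\eps
=-\frac{4\,u_\eps}{n(n-1)\rho_\eps^2}
\Big(\frac12\Delta\rho^2-\frac n{n-1}|\nabla\rho_\eps|^2\Big)
\leq(V^2-1)\frac{\rho^2}{\rho_\eps^2}\,u_\eps .
\]
Multiplying by $u_\eps^{2\beta-1}$, integrating and letting $\eps\to0$ proves
\eqref{eq:moser}. For \eqref{eq:weighted}, apply \eqref{eq:sobolev} to $u_\eps h$, use
\[
\int|\nabla(u_\eps h)|^2=-\int h^2u_\eps\Delta u_\eps+\int u_\eps^2|\nabla h|^2,
\]
and let $\eps\to0$.
\end{proof}

\section{Bubbles and the Dirac spectrum}\label{sec:spectral}

\begin{lemma}\label{lem:theta}
If $\Theta\equiv0$, then $\psi$ is a bubble.
\end{lemma}

\begin{proof}
On a connected component of $\{\rho>0\}$, the spinor $\rho^{-n/(n-1)}\varphi$ is the
restriction of a global twistor spinor $\eta$, and $V=|\eta|^{-2}$ there. So $V$ is
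bounded away from zero on this component, which must therefore be all of $\sph^n$. By
\eqref{eq:twistor}, $1/V$ is a positive affine function. Hence a conformal
diffeomorphism makes $V$ constant, and it preserves the condition $\Theta\equiv0$. Now
\eqref{eq:bochner} gives $V=1$, and $\Theta=0$ becomes
$\nabla_X\varphi=-\frac12X\cdot\varphi$.
\end{proof}

Twistor spinors have long been used as test spinors for upper eigenvalue bounds; see
\cite{Ginoux}. For solutions of \eqref{eq:nld} they give an exact identity.

\begin{lemma}\label{lem:test}
For a twistor spinor $\eta$ on $\sph^n$, let
$\chi_\eta=\frac2{n-1}\nabla\rho\cdot\eta+\frac2n\rho\,\D\eta\in L^\infty$. Then
\[
\|K\chi_\eta\|_2^2-\|\chi_\eta\|_2^2=\frac4{n(n-1)}\int|\Theta|^2|\eta|^2 .
\]
\end{lemma}

\begin{proof}
The Lipschitz spinor $\rho^{n/(n-1)}\eta$ satisfies
$\D(\rho^{n/(n-1)}\eta)=\frac n2V^{1/2}\chi_\eta$. Hence $K\chi_\eta=V\rho\,\eta$. By
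\eqref{eq:twistor},
\[
|\chi_\eta|^2=\frac4{(n-1)^2}|\nabla\rho|^2|\eta|^2
+\frac2{n-1}\nabla\rho^2\cdot\nabla\ell+\rho^2(|\eta|^2-2\ell).
\]
Since $\Delta\ell=-n\ell$, it follows that
\[
\|\chi_\eta\|_2^2=\int\Big(\frac4{(n-1)^2}|\nabla\rho|^2|\eta|^2+\rho^2|\eta|^2
+\frac2{n-1}\rho^2\ell\Big).
\]
On the other hand, multiply \eqref{eq:bochner} by $\frac4{n(n-1)}|\eta|^2$ and
integrate, using $\Delta|\eta|^2=-n\ell$. This gives
\[
-\frac2{n-1}\int\rho^2\ell=\int\Big(\frac4{n(n-1)}|\Theta|^2
+\frac4{(n-1)^2}|\nabla\rho|^2+\rho^2-V^2\rho^2\Big)|\eta|^2 .
\]
The lemma follows from the last two displays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
For a bubble, $K$ is unitarily equivalent to $\frac n2\D^{-1}$, which has exactly $2N$
eigenvalues of modulus at least $1$.

If $\psi$ is not a bubble, then by Lemma~\ref{lem:theta} $\Theta\neq0$ on a non-empty
open set. Lemma~\ref{lem:test} gives $\|K\chi_\eta\|_2>\|\chi_\eta\|_2$ for all
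$\eta\neq0$. In particular the complex linear map $\eta\mapsto\chi_\eta$ is injective.
By the min-max principle, $K^2$ has at least $2N$ eigenvalues strictly greater than
$1$. In addition $1$ is an eigenvalue, since $K(V^{1/2}\varphi)=V^{1/2}\varphi$.
\end{proof}

\section{Comparison with a scalar problem}\label{sec:scalar}

\begin{proposition}\label{prop:two}
If $\psi$ is not a bubble, then
\begin{equation}\label{eq:two}
\int V^{n+1}\geq2\qquad\text{and}\qquad\int\Big(\frac{nV-1}{n-1}\Big)_+^n\geq2 .
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:spectral}, one of $K$ and $-K$ has at least $N+1$ eigenvalues in
$[1,\infty)$. We treat the first case. The second is identical, with $-\D$ and $\cK_-$
in place of $\D$ and $\cK_+$.

Following B\"ar \cite{Baer}, identify spinors with $\C^N$-valued functions by means of
$\cK_+$. For $\xi\in\cK_+$ and a smooth function $F$,
\[
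(\D-\tfrac12)(F\xi)=\nabla F\cdot\xi+\tfrac{n-1}2F\xi,\qquad
(\D-\tfrac12)(\nabla F\cdot\xi)=-(\Delta F)\xi-\tfrac{n-1}2\nabla F\cdot\xi .
\]
Thus $(\D-\frac12)^2$ acts on each component as
$-\Delta+\frac{(n-1)^2}4=(\Lambda+\frac{n-1}2)^2$. Every eigenvalue $\lambda$ of $\D$
satisfies $1/\lambda\leq1/(|\lambda-\frac12|+\frac12)$, so
\[
\D^{-1}\leq\big(|\D-\tfrac12|+\tfrac12\big)^{-1}
=\big(\Lambda+\tfrac n2\big)^{-1}\otimes\mathrm{Id}_{\C^N}.
\]
Consequently $K\leq T\otimes\mathrm{Id}_{\C^N}$, where
$T=\frac n2V^{1/2}(\Lambda+\frac n2)^{-1}V^{1/2}$ is a compact scalar operator.
Therefore $T$ has two orthogonal real eigenfunctions $G_1,G_2$ with eigenvalues
$t_1,t_2\geq1$. The functions $F_j=(\Lambda+\frac n2)^{-1}(V^{1/2}G_j)\in H^1$ satisfy
\[
\Big(\Lambda+\frac n2\Big)F_j=\frac n{2t_j}VF_j,\qquad VF_j\not\equiv0,\qquad
\int VF_1F_2=0 .
\]

The operator $e^{-t\Lambda}$ is given by the Poisson kernel, so
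$(\Lambda+\frac n2)^{-1}$ has a strictly positive kernel. If $F_j$ does not change
sign, it is therefore non-zero almost everywhere. By the orthogonality relation, one
of $F_1,F_2$ must change sign. Call it $F=F^+-F^-$, and put
$\Omega_\pm=\{F^\pm>0\}$. We have
\[
\int F^+\Lambda F^-=-\lim_{t\downarrow0}\frac1t\int F^+e^{-t\Lambda}F^-\leq0 .
\]
Testing the equation with $F^\pm$ thus gives
\[
\int F^\pm\Lambda F^\pm\leq\frac n2\int(V-1)(F^\pm)^2 .
\]
We insert this in \eqref{eq:beckner}, first with $q=2+2/n$ and then with
$q=2n/(n-1)$:
\[
\|F^\pm\|_{2+2/n}^2\leq\int V(F^\pm)^2,\qquad
\|F^\pm\|_{2n/(n-1)}^2\leq\int\frac{nV-1}{n-1}(F^\pm)^2 .
\]
By H\"older's inequality, each of the disjoint sets $\Omega_\pm$ contributes at least
$1$ to each integral in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
We have
$\int_{\sph^n}|\D\psi|^2\dd\mathrm{vol}=(n/2)^{n+1}\omega_n\int V^{n+1}$, so
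Proposition~\ref{prop:two} applies.
\end{proof}

\section{Classification above the ground level}\label{sec:class}

The integrals in \eqref{eq:two} are not conformally invariant, but the inequalities
hold for every conformal image of $\psi$. We will choose the image by
Lemma~\ref{lem:balance} and bound these integrals in terms of $\cE$.

\begin{proof}[Proof of Theorem~\ref{thm:main} under assumption {\rm(i)}]
Suppose that $\cE\leq6/5$ and that $\psi$ is not a bubble. Let $F=u^\beta$ with
$\beta>1$. By Lemma~\ref{lem:balance} we may assume $\int xF^{2^*}=0$. Then
\eqref{eq:aubin} and \eqref{eq:moser} give
\begin{equation}\label{eq:F}
\|F\|_{2^*}^2\leq\kappa\int V^2F^2+(1-\kappa)\int F^2,\qquad
\kappa=2^{-2/n}\frac{\beta^2}{2\beta-1}.
\end{equation}

\emph{The case $n\geq4$.} Take $\beta=\frac{n-1}{n-2}$, so that $F^2=V^{n-1}$ and
$\kappa=2^{-2/n}\big(1+\frac1{n(n-2)}\big)<1$. By H\"older's inequality,
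\[
\int V^{n+1}\leq\cE^{2/n}\|F\|_{2^*}^2,\qquad\int F^2\leq\cE^{1-1/n}.
\]
Dividing \eqref{eq:F} by $\int V^{n+1}\geq2$, we obtain
\begin{equation}\label{eq:numeric}
\Big(\frac56\Big)^{2/n}\leq\kappa+\frac{1-\kappa}2\Big(\frac65\Big)^{1-1/n}.
\end{equation}
For $n=4$ the left-hand side is $0.91287\ldots$ and the right-hand side is
$0.91273\ldots$, a contradiction. For $n\geq5$, \eqref{eq:numeric} implies
$\frac25n(1-\kappa)\leq2\log\frac65<0.365$. But $n(1-2^{-2/n})$ increases with $n$, so
\[
n(1-\kappa)=n(1-2^{-2/n})-\frac{2^{-2/n}}{n-2}\geq1.21-0.26=0.95,
\]
which is again a contradiction.

\emph{The case $n=3$.} Take $\beta=3/2$, so that $\kappa=0.70870\ldots$ Put
$v=F^2=V^{3/2}$ and $p=\|v\|_3$. Then $\int v^2=\cE$ and $\int v\leq\cE^{1/2}$, and
\eqref{eq:F} reads
\begin{equation}\label{eq:three}
p\leq\kappa\int v^{7/3}+(1-\kappa)\int v .
\end{equation}
From $2\leq\int v^{8/3}\leq\cE^{1/3}p^2$ we get $p\geq1.37$. From
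$\int v^{7/3}\leq\cE^{2/3}p$ and \eqref{eq:three} we get $p\leq1.6$.

The function $v\mapsto v^{7/3}$ has negative fourth derivative, so it lies below its
cubic Taylor polynomial at $1$:
\[
81\,v^{7/3}\leq4-21v+84v^2+14v^3\qquad(v\geq0).
\]
Since $1-\frac{34}{27}\kappa>0$, inequality \eqref{eq:three} yields
\[
p\leq\frac\kappa{81}\big(4+84\cE+14p^3\big)+\Big(1-\frac{34}{27}\kappa\Big)\cE^{1/2}
\leq1.035+0.123\,p^3 .
\]
This fails at $p=1.37$ and at $p=1.6$. By concavity of $p-0.123p^3$, it fails on the
whole interval between them.
\end{proof}

For the second part we introduce the probability measure $\mu$ and the function $y$
given by
\[
\mu=\cE^{-1}V^n\sigma,\qquad y=1/V\quad(\mu\text{-almost everywhere}).
\]
Below, $C$ denotes absolute constants that may change from line to line.

\begin{proposition}\label{prop:conc}
If $\cE\leq2e^{-1/n}$ and $\int x\dd\mu=0$, then
\[
\int(1-y)_+\dd\mu\leq C\,\frac{\log n}n .
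\]
\end{proposition}

We postpone the proof to Section~\ref{sec:conc}.

\begin{proof}[Proof of Theorem~\ref{thm:main} under assumption {\rm(ii)}]
Let $\psi$ be a non-zero solution that is not a bubble. We must show that
$\cE\geq2-C(\log n)/n$. This is clear if $\cE>2e^{-1/n}$. Otherwise we normalize
$\int x\dd\mu=0$ by Lemma~\ref{lem:balance}. Convexity and the bound
$(\frac n{n-1})^n\leq\frac{27}8$ give
\[
\Big(1+\frac r{n-1}\Big)_+^n\leq1+\frac52r_+\qquad(r\leq1).
\]
By \eqref{eq:two} and Proposition~\ref{prop:conc},
\[
2\leq\cE\int\Big(1+\frac{1-y}{n-1}\Big)_+^n\dd\mu
\leq\cE\Big(1+C\,\frac{\log n}n\Big).\qedhere
\]
\end{proof}

\section{On the concentration of the energy density}\label{sec:conc}

We now prove Proposition~\ref{prop:conc}, whose hypotheses are in force throughout
this section. Put
\[
M=\int x\otimes x\dd\mu,\qquad m=\int y^2\dd\mu,\qquad\alpha=1-m+\frac4n .
\]
The operator norm of $M$ satisfies $\|M\|\geq1/(n+1)$, because $\tr M=1$. By
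\eqref{eq:moser} with $\beta=1$,
\begin{equation}\label{eq:gradu}
c_n\int|\nabla u|^2\leq\cE(1-m),
\end{equation}
so $m\leq1$. We have $\int y^n\dd\mu\leq1$, and $y^2-1\leq\frac2ny^n$ for all
$y\geq0$. Considering $y\leq1$ and $y>1$ separately, we see that both $(1-y)_+$ and
$(1-y)^2$ are at most $1-y^2+\frac4ny^n$. Hence
\begin{equation}\label{eq:alpha}
\int(1-y)_+\dd\mu\leq\alpha,\qquad\int(1-y)^2\dd\mu\leq\alpha .
\end{equation}
It therefore suffices to prove that $\|M\|\leq C(\log n)/n$ and $\alpha\leq C\|M\|$.
These are Lemmas~\ref{lem:M} and~\ref{lem:alpha}.

\subsection{A logarithmic Sobolev inequality}
Inequality \eqref{eq:weighted} can be written as
\begin{equation}\label{eq:sobmu}
\cE^{-2/n}\|h\|_{L^{2^*}(\mu)}^2\leq\int h^2\dd\mu+c_n\int y^2|\nabla h|^2\dd\mu .
\end{equation}
Let $\Ent(h^2)=\int h^2\log\big(h^2/\|h\|_{L^2(\mu)}^2\big)\dd\mu$. When
$\|h\|_{L^2(\mu)}=1$, Jensen's inequality gives
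$\log\|h\|_{L^{2^*}(\mu)}^2\geq\frac2n\Ent(h^2)$. Taking logarithms in
\eqref{eq:sobmu} and using $\frac n2c_n\leq\frac6n$, we find
\begin{equation}\label{eq:lsi}
\Ent(h^2)\leq\log\cE\int h^2\dd\mu+\cD(h),\qquad
\cD(h):=\frac6n\int y^2|\nabla h|^2\dd\mu .
\end{equation}
Jensen's inequality also gives
\begin{equation}\label{eq:support}
\Ent(h^2)\geq\log\frac1{\mu(h\neq0)}\int h^2\dd\mu .
\end{equation}
Finally, since $y^2\leq4+2^{2-n}y^n$, every bounded $\Gamma\geq0$ satisfies
\begin{equation}\label{eq:weight}
\int y^2\Gamma\dd\mu\leq4\int\Gamma\dd\mu+2^{2-n}\sup\Gamma .
\end{equation}

\begin{lemma}\label{lem:M}
$\|M\|\leq C(\log n)/n$.
\end{lemma}

\begin{proof}
Since $\|M\|\leq1$, we may assume $n\geq100$. Fix a unit vector $e$. Hyperplanes have
$\mu$-measure zero, so we can choose $b$ and $L>0$ such that
$f=\sqrt n\,(x\cdot e-b)$ satisfies $\mu(f>0)=\frac12$ and $\mu(f>L)=\frac14$. For
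$h=H(f)$ with $H$ Lipschitz and piecewise $C^1$, \eqref{eq:lsi} and \eqref{eq:weight}
give
\begin{equation}\label{eq:1d}
\Ent(h^2)\leq\log\cE\int h^2\dd\mu+24\int H'(f)^2\dd\mu+24\cdot2^{-n}\sup H'^2 .
\end{equation}

Let $0\leq r\leq L-1$ and take $h=\min\{1,(f-r)_+\}$. Then
$\mu(h\neq0)\leq\frac12$ and $\int h^2\dd\mu\geq\frac14$. Since
$\log2-\log\cE\geq1/n$, \eqref{eq:support} and \eqref{eq:1d} imply
\[
\mu(r<f<r+1)\geq\frac1{96n}-2^{-n}\geq n^{-2}.
\]

Next we use Herbst's argument \cite{Ledoux}. Put $d_r=(|f-r|-1)_+$ and
$Q_r(\tau)=\int e^{-2\tau d_r}\dd\mu$ for $\tau>0$. Then
$Q_r\geq n^{-2}\geq2^{-n}$, and \eqref{eq:1d} with $h=e^{-\tau d_r}$ gives
\[
\tau Q_r'-Q_r\log Q_r\leq(1+48\tau^2)Q_r,
\qquad\text{that is,}\qquad
\Big(\frac{\log Q_r}\tau\Big)'\leq\frac1{\tau^2}+48 .
\]
Let $R=\sqrt{\log n}$ and integrate from $1/R$ to $R$. As $\log Q_r(R)\geq-2R^2$, we
obtain $Q_r(1/R)\geq e^{-51}$. By Fubini's theorem
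$\int_\R Q_r(1/R)\dd r=2+R$. Hence $(L-1)e^{-51}\leq2+R$, and so $L\leq CR$.

Finally take $h=(f-L)_+$, for which $\mu(h\neq0)=\frac14$. By \eqref{eq:support} and
\eqref{eq:1d}, $\log2\int h^2\dd\mu\leq48$. Thus $\int f_+^2\dd\mu\leq C\log n$, and
the same argument applies to $-f$. Since $x\cdot e$ has mean zero,
\[
n\int(x\cdot e)^2\dd\mu\leq\int f^2\dd\mu\leq C\log n .\qedhere
\]
\end{proof}

The Poincar\'e constant of $\mu$ may degenerate as $\cE\to2$. The next lemma is a
substitute for vector-valued maps that does not degenerate. From now on $Z$ is a
standard Gaussian vector in $\R^{n+1}$.

\begin{lemma}\label{lem:vector}
Let $\Phi\colon\sph^n\to\R^{n+1}$ be Lipschitz and let $S=\int\Phi\otimes\Phi\dd\mu$.
Then
\[
\int|\Phi|^2\dd\mu\leq30\,\big(\cD(\Phi)+2\|S\|\big).
\]
\end{lemma}

\begin{proof}
Normalize $\tr S=\int|\Phi|^2\dd\mu=1$ and put $h=Z\cdot\Phi$. Let
\[
c_*=\Ex[Z_1^2\log Z_1^2]=2-\gamma-\log2=0.7296\ldots,
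\]
where $\gamma$ is Euler's constant. Then
\[
\Ex\int h^2\log h^2\dd\mu=c_*+\int|\Phi|^2\log|\Phi|^2\dd\mu\geq c_* .
\]
The variable $Q=\int h^2\dd\mu=Z\cdot SZ$ has mean $1$, and
\[
\Ex[Q\log Q]\leq\Ex[Q^2-Q]=2\tr S^2\leq2\|S\| .
\]
Averaging \eqref{eq:lsi} gives $c_*-\log2\leq\cD(\Phi)+2\|S\|$, and
$c_*-\log2>1/30$.
\end{proof}

\subsection{Gaussian averaging}
The last step is inspired by stability proofs for the Gaussian logarithmic Sobolev
inequality. There one smooths the measure and uses a Poincar\'e inequality or a
covariance bound to control the remaining Fisher information; see \cite{FIL,ELS}.

\begin{lemma}\label{lem:alpha}
$\alpha\leq C\|M\|$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1]$, to be chosen at the end, and put $s=tn$ and $a=1-\frac2n$. The
constants $C$ below do not depend on $t$. Let $\cN_s$ be the centered Gaussian measure
on $\R^{n+1}$ with covariance $s\,\mathrm{Id}$, and set
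\[
P(\theta)=\int e^{\theta\cdot x-s/2}\dd\mu(x).
\]
Let $X$ have law $\mu$ and be independent of $Z$. Then $Y=sX+\sqrt s\,Z$ has law
$P\cN_s$, and $\nabla\log P(Y)=\Ex[X\mid Y]$. Define
\[
w(\theta)=\nabla\log P(\theta)-\frac\theta{n+s},\qquad G=\Ex|w(Y)|^2 .
\]
Note that
\begin{equation}\label{eq:cond}
w(Y)=\Ex[W\mid Y],\qquad\text{where}\quad W=\frac{nX-\sqrt s\,Z}{n+s}.
\end{equation}

\emph{Step 1: $\alpha\leq12/(nt)+4G$.} Apply \eqref{eq:sobmu} to
$h(x)=e^{a(\theta\cdot x-s/2)/2}$, for which $\|h\|_{L^{2^*}(\mu)}^2=P(\theta)^a$, and
integrate in $\theta$ against $\cN_s$. At each $x$, the normal and tangential parts of
$\theta$ are independent. So $h^2$ has average $e^{-at}$, and $c_n|\nabla h|^2$ has
average $at\,e^{-at}$. Thus
\[
\cE^{-2/n}\int P^a\dd\cN_s\leq e^{-at}(1+mt).
\]
Let $I=\Ex\log P(Y)$. Jensen's inequality gives $\int P^a\dd\cN_s\geq e^{-2I/n}$,
whence
\begin{equation}\label{eq:I}
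at-\log(1+mt)\leq\frac2n(\log\cE+I).
\end{equation}

The density of $\cN_{s(1+t)}$ with respect to $\cN_s$ is
\[
P_0(\theta)=(1+t)^{-\frac{n+1}2}\exp\frac{|\theta|^2}{2(n+s)},
\]
and $w=\nabla\log(P/P_0)$. Gross's inequality \cite{Gross} for $\cN_{s(1+t)}$ states
that
\[
\Ex\log\frac P{P_0}(Y)\leq\frac{s(1+t)}2\,G\leq sG .
\]
Since $\Ex|Y|^2=s(n+1+s)$,
\[
\Ex\log P_0(Y)=\frac{nt}2+\frac t{2(1+t)}-\frac{n+1}2\log(1+t)
\leq\frac n2\big(t-\log(1+t)\big).
\]
Adding these two bounds and using \eqref{eq:I}, we find
\[
\frac t2(1-m)\leq\log\frac{1+t}{1+mt}\leq\frac2n(t+\log2)+2tG,
\]
which proves the claim.

\emph{Step 2: $G\leq C\big(t\alpha+\sqrt{\alpha\|M\|}\big)$.} For $x\in\R^{n+1}$ put
\[
\Phi(x)=\Ex\,w(sx+\sqrt s\,Z),\qquad\Gamma(x)=\Ex|w(sx+\sqrt s\,Z)|^2 .
\]
Then $\int\Gamma\dd\mu=G$. Since $|\nabla\log P|\leq1$ and $s(n+1+s)\leq(n+s)^2$, we
have $\Gamma\leq4$ on $\sph^n$. Differentiating the Gaussian density gives
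\begin{equation}\label{eq:dPhi}
\partial_j\Phi(x)=\sqrt s\;\Ex\big[Z_j\,w(sx+\sqrt s\,Z)\big].
\end{equation}
By Bessel's inequality, $|\dd\Phi|^2\leq s\Gamma$ in the Hilbert--Schmidt norm. So
$\cD(\Phi)\leq C(tG+2^{-n})$ by \eqref{eq:weight}. For a unit vector $e$, Jensen's
inequality and \eqref{eq:cond} give
\[
\int(e\cdot\Phi)^2\dd\mu\leq\Ex(e\cdot W)^2\leq\|M\|+\frac1n .
\]
Write $\|\Phi\|=\|\Phi\|_{L^2(\mu)}$. Lemma~\ref{lem:vector} now yields
\begin{equation}\label{eq:Phi}
\|\Phi\|^2\leq C\big(tG+\|M\|\big).
\end{equation}

By \eqref{eq:cond} we have $G=\Ex[w(Y)\cdot W]$. Let $\Phi^\top$ be the part of $\Phi$
tangent to $\sph^n$, and let $\diver$ be the divergence on $\sph^n$. Then
\eqref{eq:dPhi} gives
\[
(n+s)G=\int\Big(n\,x\cdot\Phi-\sum_{j=1}^{n+1}\partial_j\Phi_j\Big)\dd\mu
=-\int\diver\Phi^\top\dd\mu-\int x\cdot\dd\Phi_x(x)\dd\mu .
\]
The last integral has modulus at most $\sqrt{sG}\leq n\sqrt{\alpha tG}$, because
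$\alpha\geq1/n$. In the other integral we insert $1=y+(1-y)$. Since
$y\,\mu=\cE^{-1}\rho^2\sigma$ and $\nabla\rho^2=\frac{2(n-1)}{n-2}V^{n/2}\nabla u$,
integration by parts and \eqref{eq:gradu} give
\[
\Big|\int y\diver\Phi^\top\dd\mu\Big|
=\frac1\cE\Big|\int\nabla\rho^2\cdot\Phi\Big|
\leq4\Big(\frac1\cE\int|\nabla u|^2\Big)^{1/2}\|\Phi\|\leq2n\sqrt\alpha\,\|\Phi\| .
\]
Also $|\diver\Phi^\top|\leq\sqrt n\,|\dd\Phi|+n|\Phi|$, so by \eqref{eq:alpha}
\[
\Big|\int(1-y)\diver\Phi^\top\dd\mu\Big|\leq n\sqrt\alpha\,\big(\sqrt{tG}+\|\Phi\|\big).
\]
Together with \eqref{eq:Phi}, these estimates show that
$G\leq C\sqrt\alpha\,\big(\sqrt{tG}+\sqrt{\|M\|}\big)$. The claim follows from Young's
inequality.

\emph{Step 3: conclusion.} The first two steps give
\[
\alpha\leq\frac{12}{nt}+C_1t\alpha+C_1\sqrt{\alpha\|M\|}
\]
with an absolute constant $C_1\geq1$. Choose $t=1/(2C_1)$ and recall that
$1/n\leq2\|M\|$. One more application of Young's inequality gives
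$\alpha\leq C\|M\|$.
\end{proof}

Proposition~\ref{prop:conc} follows from \eqref{eq:alpha} and Lemmas~\ref{lem:M}
and~\ref{lem:alpha}. This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Ammann} B.~Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal
class and cmc immersions}, Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem{AH} B.~Ammann and E.~Humbert, \emph{The second Yamabe invariant}, J. Funct.
Anal. 235 (2006), 377--412.

\bibitem{Baer} C.~B\"ar, \emph{The Dirac operator on space forms of positive
curvature}, J. Math. Soc. Japan 48 (1996), 69--83.

\bibitem{BFGK} H.~Baum, T.~Friedrich, R.~Grunewald and I.~Kath, \emph{Twistors and
Killing spinors on Riemannian manifolds}, Teubner, 1991.

\bibitem{Beckner} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the
Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

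\bibitem{BF} W.~Borrelli and R.~L.~Frank, \emph{Sharp decay estimates for critical
Dirac equations}, Trans. Amer. Math. Soc. 373 (2020), 2045--2070.

\bibitem{BMW} W.~Borrelli, A.~Malchiodi and R.~Wu, \emph{Ground state Dirac bubbles
and Killing spinors}, Comm. Math. Phys. 383 (2021), 1151--1180.

\bibitem{ELS} R.~Eldan, J.~Lehec and Y.~Shenfeld, \emph{Stability of the logarithmic
Sobolev inequality via the F\"ollmer process}, Ann. Inst. H. Poincar\'e Probab.
Statist. 56 (2020), 2253--2269.

\bibitem{FIL} M.~Fathi, E.~Indrei and M.~Ledoux, \emph{Quantitative logarithmic
Sobolev inequalities and stability estimates}, Discrete Contin. Dyn. Syst. 36 (2016),
6835--6853.

\bibitem{FL} R.~L.~Frank and M.~Loss, \emph{A sharp criterion for zero modes of the
Dirac equation}, arXiv:2201.03610.

\bibitem{Ginoux} N.~Ginoux, \emph{The Dirac spectrum}, Lecture Notes in Math. 1976,
Springer, 2009.

\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97
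(1975), 1061--1083.

\bibitem{Hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970), A1645--A1648.

\bibitem{Hijazi} O.~Hijazi, \emph{A conformal lower bound for the smallest eigenvalue
of the Dirac operator and Killing spinors}, Comm. Math. Phys. 104 (1986), 151--162.

\bibitem{Isobe11} T.~Isobe, \emph{Nonlinear Dirac equations with critical
nonlinearities on compact spin manifolds}, J. Funct. Anal. 260 (2011), 253--307.

\bibitem{Isobe13} T.~Isobe, \emph{A perturbation method for spinorial Yamabe type
equations on $S^m$ and its application}, Math. Ann. 355 (2013), 1255--1299.

\bibitem{Ledoux} M.~Ledoux, \emph{The concentration of measure phenomenon}, Amer.
Math. Soc., 2001.

\bibitem{WZ} G.~Wang and M.~Zhang, \emph{Stability of spinorial Sobolev inequalities
on $\sph^n$}, arXiv:2508.09047.

\bibitem{WYY} J.~Wei, Z.~Yan and Z.~Ye, \emph{Sharp Aubin inequalities on $\sph^n$},
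arXiv:2610.23069.

\bibitem{Weth} T.~Weth, \emph{Energy bounds for entire nodal solutions of autonomous
superlinear equations}, Calc. Var. Partial Differential Equations 27 (2006), 421--437.

\bibitem{Xu} T.~Xu, \emph{Energy gaps for critical Dirac equations on spheres},
arXiv:2611.16355.

\end{thebibliography}

\end{document}
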